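\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\II}{I\!I}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

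\title[Schellekens' vertex algebras in arbitrary characteristic]{The Leech lattice and the uniqueness of Schellekens' vertex algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the uniqueness theorem for holomorphic vertex operator algebras of central charge $24$ with non-zero weight one space to every algebraically closed field, including those of characteristic $2$ and $3$. The hypothesis that replaces holomorphy is the modular invariance of the character. We show that a self-dual vertex algebra with this property lifts to characteristic zero and is determined by the root system of its weight one Lie algebra. The proof rests on a reverse orbifold construction and a characterization of the Leech lattice vertex algebra, both valid in positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

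The weight one Lie algebra of a strongly regular holomorphic vertex operator algebra (VOA) of central charge $24$ is one of the $71$ entries of Schellekens' list (\cite{Sc,EMS}). By reversing orbifold constructions from the Leech lattice VOA, Lam and Shimakura \cite{LS} proved that the Lie algebra determines the VOA for the types
\begin{equation}\label{E:seven}
A_{3,4}^3A_{1,2},\ A_{4,5}^2,\ D_{4,12}A_{2,6},\ A_{6,7},\ A_{7,4}A_{1,1}^3,\ D_{5,8}A_{1,2},\ D_{6,5}A_{1,1}^2 .
\end{equation}
Uniqueness is now known for all $70$ non-zero Lie algebras. The last cases were treated in \cite{LSi}, and systematic proofs are given in \cite{HM,BLS}. The preprint \cite{Moon} settles the case $V_1=0$.

All these results are over $\C$. In positive characteristic there are results on lattice vertex algebras (\cite{Bo,DG,Mu,MZ,GL}) and on the moonshine module (\cite{BR,Ca}), but we know of no counterpart of the uniqueness theorem. In this article we prove one, for all $70$ types and in every characteristic.

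The complex statement cannot be carried over word for word. In characteristic $p$, a conformal vector records weights and central charge only modulo $p$, and Frobenius twists give counterexamples (Remark \ref{R:Frob}). We therefore use Schellekens' original condition, the modular invariance of the character. It concerns dimensions, so it makes sense over any field.

\begin{definition}\label{D:main}
Let $V=\bigoplus_{m\ge0}V_m$ be a self-dual vertex algebra over an algebraically closed field $\F$, with $V_0=\F\1$ (see Section \ref{S:sd}). Let $L\ne0$ be a positive-definite even lattice. We say that $V$ is \emph{modular invariant of central charge $24$}, with lattice $L$, if it has a compatible grading $V=\bigoplus_{\alpha\in L^*}V^\alpha$ such that
\begin{enumerate}[(a)]
\item the degrees which occur generate $L^*$, and $\dim V^0_1=\operatorname{rank}L$;
\item $\sum_{\alpha,m}\dim V^\alpha_m\,q^{m-1}e^{2\pi\sqrt{-1}(\alpha|z)}$ is a weakly holomorphic Jacobi form of weight $0$ and index $L$.
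\end{enumerate}
The \emph{type} of $V_1$ is the isometry class of $\{\alpha\neq0\mid V_1^\alpha\ne0\}$. The symbol $X_{l,k}$ stands for a root system $X_l$ whose long roots have norm $2/k$. The empty set corresponds to the abelian entry of Schellekens' list.
\end{definition}

The grading amounts to the action of a torus, and (a) says that this torus plays the role of a Cartan subalgebra. A strongly regular holomorphic complex VOA of central charge $24$ with $V_1\ne0$ satisfies the definition (see \cite{KM,Ho}), and its type is the usual one. The definition requires neither rationality, nor $C_2$-cofiniteness, nor a conformal vector, nor the reductivity of $V_1$. We prove the following.

\begin{theorem}\label{T:main}
Let $\F$ be an algebraically closed field of characteristic $p\ge0$, and let $V$ be a modular invariant vertex algebra of central charge $24$ over $\F$. Then the type of $V_1$ is one of the $70$ non-zero types in Schellekens' list, and it determines $V$ up to isomorphism.

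A type occurs over $\F$ if and only if $p$ does not divide the order of the associated isometry of the Leech lattice (Theorem \ref{T:C}). Hence there are exactly $33$, $60$, $67$ and $69$ such vertex algebras for $p=2,3,5$ and $7$, respectively, and exactly $70$ for all other $p$.
\end{theorem}

For the types \eqref{E:seven}, the orders are $4,5,6,7,4,8$ and $5$. The case $V_1=0$ is not covered in positive characteristic.

We follow the strategy of \cite{LSr,LS}: pass from $V$ to the Leech lattice vertex algebra $V_\Lambda$, and identify the reverse automorphism. As in H\"ohn's approach \cite{Ho}, we first add a hyperbolic plane to $L$. We use two substantial results from characteristic zero, namely the complex classification and the classification of automorphic products of singular weight \cite{DSW,SWW}. The latter determines the character of $V$.

Three steps need new arguments. First, over $\C$ one recognizes $V_\Lambda$ by its abelian weight one space \cite{DM}. In characteristic $p$ this space does not generate the Fock space, and we construct the lattice vertex operators from loop algebras of $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$ instead. Second, the theory of simple current extensions is not available. We replace the cyclic grading of an orbifold by a $\Z$-grading, for which uniqueness is elementary. These two steps show that $V$ lifts to characteristic zero. Third, we show that the reduction of a complex VOA in the list does not depend on the self-dual form that is reduced.

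\medskip

Section 2 contains generalities and the results quoted from characteristic zero. Section 3 gives the facts we need about eleven isometries of the Leech lattice. Section 4 treats lattice vertex algebras and their twisted modules. In Section 5 we set up the orbifold construction and show that it yields $V_\Lambda$. Theorem \ref{T:main} is proved in Section 6.

\begin{center}
{\bf Notations}\par\smallskip
\begin{small}
\begin{tabular}{ll}
$\alpha^2$ & the norm $(\alpha|\alpha)$.\\
$U$, $\Lambda$, $\II$ & the hyperbolic plane, the Leech lattice, and $\Lambda\oplus U$.\\
$K^\mu$, $K_\mu$ & the fixed lattice of $\mu\in O(K)$ and its orthogonal complement.\\
$M^\alpha_m$ & the part of $M$ of degree $\alpha$ and weight $m$.\\
$H^\alpha$ & the Fock module of charge $\alpha$.\\
$\Gamma$, $\Sigma$ & the lattices $L\oplus U$ and $\Lambda^\mu\oplus U$.\\
$R$, $\m$, $\Bbbk$ & a valuation ring of $\C$, its maximal ideal and its residue field.\\
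$\zeta$ & $e^{2\pi\sqrt{-1}/n}$, or its image in an $R$-algebra.
\end{tabular}
\end{small}
\end{center}

\section{Preliminary}

\subsection{Coefficient rings}
Fix $\F$ and $p$. If $p=0$, then $\Z_{(p)}=\Q$, and $p\nmid d$ means $d\neq0$. Let $\Bbbk\subset\F$ be the algebraic closure of the prime field, and choose a valuation ring $(R,\m)$ of $\C$ with residue field $\Bbbk$. The letter $S$ denotes one of the rings $R$, $\C$, $\Bbbk$, $\F$.

\subsection{Self-dual vertex algebras}\label{S:sd}
Vertex algebras over $S$ are defined by the Jacobi identity. Put $D^{(m)}a=a_{(-m-1)}\1$ and $e^{xD}=\sum x^mD^{(m)}$. Our vertex algebras are graded by an integral \emph{weight} and by a \emph{degree} in an abelian group, which may be trivial. Such an algebra $M$ is \emph{self-dual} if the following conditions hold (cf.\ \cite{Bo,LM}).
\begin{itemize}
\item Each $M^\alpha_m$ is free of finite rank, the weights in each degree are bounded below, and $M^0_0=S\1$.
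\item There is a one-parameter group $e^{xL_1}=\sum x^mL_1^{(m)}$, where $L_1^{(m)}$ has degree $0$ and weight $-m$, such that for homogeneous $a$
\begin{equation}\label{E:conj}
e^{xL_1}Y(a,z)=Y\Big(e^{x(1-xz)L_1}(1-xz)^{-2\wt a}a,\frac z{1-xz}\Big)e^{xL_1}.
\end{equation}
\item There is a symmetric bilinear form with $\langle\1,\1\rangle=1$, which is the sum of perfect pairings $M^\alpha_m\times M^{-\alpha}_m\to S$, such that $L_1^{(m)}$ is adjoint to $D^{(m)}$ and
\begin{equation}\label{E:inv}
\langle Y(a,z)b,c\rangle=(-z^{-2})^{\wt a}\langle b,Y(e^{zL_1}a,z^{-1})c\rangle .
\end{equation}
\end{itemize}
Taking $b=\1$ in \eqref{E:inv} expresses the form through the products and the $L_1^{(m)}$. A vector of lowest weight in its degree is fixed by $e^{xL_1}$. For two such vectors $u,v$, skew-symmetry gives
\begin{equation}\label{E:uv}
\langle Y(u,z)v,b\rangle=(-z^{-2})^{\wt u}\langle v,Y(b,-z^{-1})u\rangle .
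\end{equation}
We also recall that $a_{(k)}b_{(l)}c$ is a finite integral combination of vectors $(a_{(i)}b)_{(j)}c$ (\cite[Proposition 4.5.7]{LL}).

\begin{lemma}\label{L:simple}
Let $M$ be self-dual over a field.
\begin{enumerate}[{\rm (1)}]
\item If $x\ne0$ is homogeneous, then the vectors $a_{(m)}x$ span $M$, and $Y(a,z)x\ne0$ for all $a\neq0$.
\item The graded vertex algebra $M$ determines $e^{xL_1}$ and the form.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{E:inv}, $\1=b_{(l)}x$ for some $b$ and $l$. The span is a submodule containing $\1$, so it is $M$. If $Y(a,z)x=0$, then $Y(a,z)b_{(l)}x=0$ by locality, and $a=0$.

(2) Suppose that there are two choices, and let $\theta$ be their first non-zero difference $L_1^{(m)}-L_1'^{(m)}$. By \eqref{E:conj} it is a derivation, and $\langle\1,\theta M\rangle=0$. Choose $\alpha$ with $\theta M^\alpha\ne0$, and a homogeneous $a$ of least weight in $M^{\alpha}\cup M^{-\alpha}$ with $\theta a\ne0$. If $b$ has the opposite degree and smaller weight, then
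$\langle\1,Y(b,z)\theta a\rangle=\langle\1,\theta Y(b,z)a\rangle=0$.
By \eqref{E:inv}, $\theta a$ is orthogonal to $M$, a contradiction.
\end{proof}

\begin{lemma}\label{L:gen}
Let $M=\bigoplus_{i\in\Z}M[i]$ be a $\Z$-graded vertex algebra over a commutative ring, and $B\subset M[0]$ a subalgebra. Let $u\in M[1]$ and $v\in M[-1]$ satisfy $Y(u,z)v\in B((z))$. Then the subalgebra generated by $B,u,v$ meets $M[0]$ in $B$.
\end{lemma}
\begin{proof}
For submodules $A,A'$ stable under all $D^{(m)}$, let $AA'$ be the span of all $a_{(m)}a'$. This product is commutative by skew-symmetry. We recalled that $A(A'A'')\subset(AA')A''$, so it is also associative. Let $A_+$ and $A_-$ be spanned by the $D^{(m)}u$ and the $D^{(m)}v$. Then $A_+A_-\subset B$. Hence the subalgebra in question is $B+\sum_{i>0}(BA_+^i+BA_-^i)$.
\end{proof}

\subsection{Results over the complex numbers}

\begin{theorem}[\cite{Ho,La}; see also \cite{HM,BLS}]\label{T:C}
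There are exactly $70$ strongly regular holomorphic complex VOAs $V_\C$ of central charge $24$ with non-zero weight one space, and each is determined by its type. Each has the form
$$V_\C=\bigoplus_{\gamma\in L^*/L}V_{L+\gamma}\otimes W_\gamma ,$$
where $\C\otimes L$ is a Cartan subalgebra and $W_0=V_{\Lambda_\mu}^{\hat\mu}$ for a lift $\hat\mu$ of some $\mu\in O(\Lambda)$. The $W_\gamma$ are the distinct irreducible $W_0$-modules, and they are simple currents. Conversely, every simple extension of this form, with $L$ positive-definite of the same rank as $\Lambda^\mu$, is one of the $70$.
\end{theorem}

The isometry $\mu$ lies in one of eleven conjugacy classes, each determined by its Frame shape. The numbers of VOAs are as follows.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$\mu$&$1^{24}$&$1^82^8$&$1^63^6$&$2^{12}$&$1^42^24^4$&$1^45^4$\\
number&$24$&$17$&$6$&$9$&$5$&$2$\\\hline
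$\mu$&$1^22^23^26^2$&$1^37^3$&$1^22^14^18^2$&$2^36^3$&$2^210^2$&\\
number&$2$&$1$&$1$&$2$&$1$&\\\hline
\end{tabular}
\end{center}
Let $n$ be the order of $\mu$. Then $\det L=n^2\det\Lambda^\mu$ has the same prime divisors as $n$.

The Jacobi form in Definition \ref{D:main} has non-negative coefficients, begins with $q^{-1}$, and has constant term $\operatorname{rank}L$. Its Borcherds lift is therefore a holomorphic automorphic product of singular weight on $2U\oplus L$, of the kind called anti-symmetric in \cite{SWW}. Up to conjugation there are eleven of these, the lifts of the characters in Theorem \ref{T:C}. This was proved in \cite{DSW} under regularity assumptions, which were removed in \cite{SWW}. In terms of the inputs, the result reads as follows.

\begin{theorem}[\cite{DSW,SWW}]\label{T:char}
Let $L\neq0$ be a positive-definite even lattice. Let $\phi=q^{-1}+O(1)$ be a weakly holomorphic Jacobi form of weight $0$ and index $L$ with coefficients $c(m,\alpha)\in\Z_{\ge0}$. Assume that $c(0,0)=\operatorname{rank}L$ and that the $\alpha$ which occur generate $L^*$. Then for some $V_\C$ in Theorem \ref{T:C}, whose lattice has the same rank as $L$, an isometry of discriminant forms identifies the theta components of $\phi$ with those of the character of $V_\C$.
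\end{theorem}

We shall use Nikulin's theorem \cite{Ni} in the following form. If two even lattices have the same signature and one has $U$ as an orthogonal summand, then every isometry of their discriminant forms is induced by an isometry of the lattices.

\section{Leech lattice and isometries}

Fix $V_\C$ as in Theorem \ref{T:C}, with its data $L,\mu,n$. Put
$$\Gamma=L\oplus U,\qquad M_\C=V_\C\otimes V_U,\qquad \Sigma=\II^\mu=\Lambda^\mu\oplus U .$$
Then $M_\C$ is graded by $\Gamma^*$. For $\alpha\in\Gamma^*$ we write $W_\alpha$ for $W_{\alpha+\Gamma}$.

\begin{lemma}\label{L:delta}
There are a primitive isotropic $\delta\in\Gamma^*$, of order $n$ modulo $\Gamma$, and an isotropic $\kappa$ with $(\delta|\kappa)=1$, such that
\begin{enumerate}[{\rm (1)}]
\item $\Gamma+\Z\delta=\Lambda^\mu\oplus(\Z\delta+\Z\kappa)$;
\item $W_{j\delta}$ is the $\zeta^{-j}$-eigenspace of $\hat\mu$ on $V_{\Lambda_\mu}$;
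\item $\bigoplus_{j\bmod n}W_{x+j\delta}\cong V_{\Lambda_\mu+x'}$ if $x\in(\Lambda^\mu)^*$, $x'\in\Lambda_\mu^*$ and $x+x'\in\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The eigenspaces of $\hat\mu$ define an isotropic class $\bar\delta\in\Gamma^*/\Gamma$ of order $n$ satisfying (2). Let $\Gamma'$ be the corresponding overlattice. Its discriminant group $\bar\delta^\perp/\langle\bar\delta\rangle$ labels the irreducible $V_{\Lambda_\mu}$-modules, so the glue of $\Lambda$ identifies it with $(\Lambda^\mu)^*/\Lambda^\mu$. By Nikulin's theorem, this identification comes from a decomposition $\Gamma'=\Lambda^\mu\oplus(\Z\delta+\Z\kappa)$. We must arrange that $\delta\in\bar\delta$.

We have $\Gamma=\Gamma_y:=\{w\in\Gamma'\mid(w|y)\in n\Z\}$ for some $y=x+a\kappa+b\delta\in\Gamma'^*$ with $(\bar\delta|y)\equiv1\pmod n$. Put $y'=x+\kappa+ab\delta$. Then $y'^2=y^2$ and $y-y'\in\Gamma'$. Since $\Gamma_y^*=\Gamma'^*+\Z y/n$, the rules
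$$y/n\mapsto y'/n,\qquad w\mapsto w+(w|y-y')\delta\quad(w\in\Gamma'^*)$$
define an isometry $\Gamma_y^*/\Gamma_y\to\Gamma_{y'}^*/\Gamma_{y'}$. It sends $\bar\delta$ to the class of $\delta$ and induces the identity on $\Gamma'^*/\Gamma'$. By Nikulin's theorem we may thus assume that $y=y'$. Now $\kappa-ab\delta\in\Gamma$ pairs to $1$ with $\delta$, so $\delta$ is primitive in $\Gamma^*$.
\end{proof}

The next lemma uses the relation between these isometries and diagram automorphisms of Niemeier lattices (cf.\ \cite{Ho,HM}).

\begin{lemma}\label{L:Niem}
Assume that $p\nmid n$ and $(p,n)\ne(2,7)$. Then $\II$ is the orthogonal sum of a hyperbolic plane fixed pointwise by $\mu$ and a Niemeier lattice $N$ with roots, such that
\begin{enumerate}[{\rm (1)}]
\item $\mu$ permutes a set of simple roots of $N$, and no orbit meets a component twice;
\item $p$ does not divide the determinant of the root lattice;
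\item the root system is $A_2^{12}$ if $p=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be a diagram automorphism of a Niemeier lattice $N$ with Weyl vector $\rho$ and Coxeter number $h$. In $N\oplus U$ it fixes $(\rho,h,h+1)$ and $(0,1,-1)$. These span a hyperbolic plane with complement $\Lambda$ (\cite[Chapters 24 and 26]{CS}). So it suffices to find a suitable $\nu$ with the Frame shape of $\mu$.

If $p=2$, then $n\in\{1,3,5\}$. Take $A_2^{12}$, and an element of odd order in $2.M_{12}$ with cycle shape $1^{12}$, $1^33^3$ or $1^25^2$ on the components.

Let $p\ne2$. All Frame shapes in the table except $2^36^3$ are cycle shapes in $M_{24}$, and for them we take $A_1^{24}$. For $2^36^3$ take $A_3^8$, whose group of diagram automorphisms is $2.\mathrm{AGL}_3(2)$. The translations lift to involutions, since $\mathrm{GL}_3(2)$ preserves no non-zero quadratic form. Let $\nu$ be the product of an element of order $3$ and a commuting lift of a non-trivial translation. It has order $6$ and permutes the components in cycles of lengths $2$ and $6$. Since $\nu^2$ has odd order, (1) holds.
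\end{proof}

In the excluded case we use the following substitute.

\begin{lemma}\label{L:seven}
Let $n=7$.
\begin{enumerate}[{\rm (1)}]
\item For $\gamma\neq0$, the weights of $W_\gamma$ are at least $6/7$. If $\gamma^2/2\equiv1/7\pmod\Z$, then its weight $6/7$ space is one-dimensional.
\item There are $\alpha_1,\alpha_2,\alpha_3\in\Sigma^*$ of norm $2/7$ and a sign $\epsilon$ with $(\alpha_1|\alpha_2)=(\alpha_1|\alpha_3)=-1/7$ and $(\alpha_2|\alpha_3)=3\epsilon/7$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite{Mo}, for $\gamma\ne0$ the character of $W_\gamma$ divided by $\eta(\tau)^6$ is the part of $\eta(\tau/7)^{-3}\eta(\tau)^{-3}=q^{-1/7}+3+\cdots$ with exponents in $-\gamma^2/2+\Z$.

(2) The lattice $\Sigma^*(7)$ is even of signature $(7,1)$ and determinant $7^5$, and it is unique in its genus. Seven times the required Gram matrix has signature $(2,1)$ and determinant $-8$ or $-20$, according to $\epsilon$. Exactly one of these numbers is a square modulo $7$. Hence one sign gives the unimodular component of $\Sigma^*(7)\otimes\Z_7$, which has rank $3$. At every other prime, $\Sigma^*(7)$ contains $U^3$ and so represents every even lattice of rank $3$. Thus the matrix is represented everywhere locally, and hence over $\Z$.
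\end{proof}

\section{Lattice vertex algebras and twisted modules}

For an even lattice $K$, possibly degenerate, $V_K=\bigoplus_{\alpha\in K}H^\alpha$ denotes the base change to $S$ of Borcherds' integral form (\cite{Bo,DG}). Here $H=H^0$ is the polynomial ring on the coefficients of $\exp(\sum_{m>0}\alpha(-m)z^m/m)$, with $\alpha$ in a basis, and $H^\alpha=He^\alpha$. The Fock modules $H^\alpha$ and the usual intertwining operators
$$\cY:H^\alpha\otimes H^\beta\to z^{(\alpha|\beta)}H^{\alpha+\beta}((z))$$
are defined over $\Z_{(p)}$ for all $\alpha,\beta\in K\otimes\Z_{(p)}$.

The results of this section are classical over $\C$ (\cite{Le,Do,BK,Ro}); see also \cite{Mu,MZ} in positive characteristic. We give proofs which work over $S$. They use the description of $V_K$ by a bicharacter and by loops in a torus (cf.\ \cite{BoQ} and \cite[Section 3.10]{BD}).

\subsection{Normal ordering}\label{S:no}
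Let $\mu\in O(K)$ with $\mu^n=1$ and $p\nmid n$. Put
$$P_{\alpha\beta}(t,s)=\varepsilon(\alpha,\beta)\prod_{k\bmod n}(t-\zeta^ks)^{(\mu^k\alpha|\beta)},$$
where the bicharacter $\varepsilon$ is chosen so that $P_{\alpha\beta}(t,s)=P_{\beta\alpha}(s,t)$. We expand in non-negative powers of $s$. Let $I$ consist of a basis of $K$ and its negative.

Suppose that $A_\alpha(t)$, $\alpha\in I$, are fields on an $S$-module $T$ with the following property:
\begin{quote}
$(*)$ $P_{\alpha\beta}(t,s)^{-1}A_\alpha(t)A_\beta(s)$ is symmetric in $(\alpha,t)$ and $(\beta,s)$, and it is the identity for $\beta=-\alpha$, $s=t$.
\end{quote}
Let $v\in T$, and choose $l$ with $t^lA_\alpha(t)v\in T[[t]]$ for all $\alpha\in I$. Let $O_l$ be the commutative $S$-algebra generated by the coefficients of series $x_\alpha(t)\in t^{-l}O_l[[t]]$, $\alpha\in I$, subject to $x_\alpha(t)x_{-\alpha}(t)=1$. By $(*)$, the rule
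$$x_{\alpha_1}(t_1)\cdots x_{\alpha_k}(t_k)\mapsto\prod_{i<j}P_{\alpha_i\alpha_j}(t_i,t_j)^{-1}\,A_{\alpha_1}(t_1)\cdots A_{\alpha_k}(t_k)v$$
defines a linear map $\pi_v:O_l\to T$. It satisfies
\begin{equation}\label{E:pi}
A_\alpha(t)\,\pi_v=\pi_v\,x_\alpha(t)\sigma_\alpha(t),
\end{equation}
where $\sigma_\alpha(t):O_l\to O_l[t^{\pm1}]$ is the ring homomorphism $x_\beta(s)\mapsto P_{\alpha\beta}(t,s)x_\beta(s)$.

\begin{lemma}\label{L:pres}
Let $M$ be a vertex algebra over $S$ with vectors $a_\alpha$, $\alpha\in I$, such that $Y(a_\alpha,z)a_\beta\in z^{(\alpha|\beta)}M[[z]]$. Assume that the coefficient of $z^{-\alpha^2}$ in $Y(a_\alpha,z)a_{-\alpha}$ lies in $S^\times\1$. Then there is a homomorphism $V_K\to M$ sending $e^\alpha$ into $S^\times a_\alpha$. No $e^\lambda$, $\lambda\in K$, is sent to zero.
\end{lemma}
\begin{proof}
Take $n=1$. After rescaling, the fields $Y(a_\alpha,z)$ satisfy $(*)$ by locality and associativity. We have $O_0=V_K$ and $x_\alpha(z)\sigma_\alpha(z)=Y(e^\alpha,z)$. The $e^\alpha$, $\alpha\in I$, generate $V_K$, so $\pi_{\1}$ is a homomorphism by \eqref{E:pi}. Finally, $\1$ is up to sign a product of $e^\lambda$ and $e^{-\lambda}$.
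\end{proof}

\subsection{Twisted modules}
Let $g$ be a \emph{lift} of $\mu$, that is, an automorphism of $V_K$ with $ge^\alpha\in S^\times e^{\mu\alpha}$. Assume that $g^n=1$. We write the fields of a (weak) $g$-twisted module in the variable $t=z^{1/n}$, with the convention $Y(ga,t)=Y(a,\zeta t)$.

\begin{lemma}\label{L:mod}
Let $T$ be a $g$-twisted $V_K$-module.
\begin{enumerate}[{\rm (1)}]
\item There is a unique factorization
\begin{equation}\label{E:std}
Y(e^\alpha,t)=E^-(\alpha,t)E^+(\alpha,t)e_\alpha t^{\nu_\alpha}
\end{equation}
into creation operators, annihilation operators, invertible operators $e_\alpha$ and $\Z$-gradings $\nu_\alpha$, satisfying the relations of the complex construction \cite{Le}. Every submodule is stable under $E^\pm$ and $e_\alpha$, and is graded.
\item If $p\nmid\det K$, then $T=H_\mu\otimes\Omega$. Here $\Omega$ is the space of vectors fixed by all $E^+(\alpha,t)$, and $H_\mu$ is a form of the twisted Fock space.
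\item Let $K$ be positive-definite and unimodular. If $S$ is a field, then $T$ is a direct sum of copies of an irreducible module that depends only on $g$. If $g$ is defined over $R$, then the complex irreducible module has a graded $R$-form with irreducible reduction.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the twisted Jacobi identity, $Y(e^\alpha,t)Y(e^\beta,s)$ has order at least $(\mu^k\alpha|\beta)$ along $t=\zeta^ks$. Its leading term along $t=s$ is a unit times a monomial times $Y(e^{\alpha+\beta},s)$. Hence the $Y(e^\alpha,t)$, $\alpha\in I$, satisfy $(*)$ after multiplication by such monomials, and it suffices to factor these fields.

For any commutative ring $O$, a unit of $O((t))$ is uniquely a product
\begin{equation}\label{E:CC}
x^-(t)\,x^+(t)\,a\,t^\nu ,
\end{equation}
where $x^-\in1+tO[[t]]$, $x^+-1\in t^{-1}O[t^{-1}]$ has nilpotent coefficients, $a\in O^\times$, and $\nu:\operatorname{Spec}O\to\Z$ is locally constant (\cite{CC}). Apply this to $x_\alpha(t)$. The factors $x^-$ and $a$ do not affect the order of a pole. Therefore $O_l=H\otimes S[K]\otimes O'$, where the three factors are generated by the coefficients of the $x^-_\alpha$, by the $a_\alpha$, and by the data $x_\alpha^+,\nu_\alpha$. The map $\sigma_\alpha(t)$ fixes $O'$, multiplies $a_\beta$ by $P_{\alpha\beta}(t,0)$, and multiplies $x^-_\beta(s)$ by $P_{\alpha\beta}(t,s)/P_{\alpha\beta}(t,0)$. So $x_\alpha(t)\sigma_\alpha(t)$ has the form \eqref{E:std} on $O_l$. The $E^\pm$ commute with the $e_\beta$ and $\nu_\beta$, and
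\begin{equation}\label{E:Heis}
E^+(\alpha,t)E^-(\beta,s)=\prod_{k}(1-\zeta^ks/t)^{(\mu^k\alpha|\beta)}E^-(\beta,s)E^+(\alpha,t).
\end{equation}

Next let $y$ be a vector in any module with fields of this form. Then $\pi_y$ factors through the ring homomorphism
$$x_\alpha(t)\mapsto E^-(\alpha,t)\otimes E^+(\alpha,t)\otimes\alpha\otimes t^{\nu_\alpha}.$$
Its target is the tensor product of four commutative algebras: that of the creation operators, that of the annihilation operators modulo the annihilator of $y$, the algebra $S[K]$, and the functions on the $\nu$-weights of $y$. Ring homomorphisms preserve \eqref{E:CC}. Hence the coefficients of $E^\pm(\alpha,t)y$, the vectors $e_\alpha y$ and the homogeneous components of $y$ are the values of $\pi_y$ on universal elements. This proves uniqueness and the assertion on submodules.

By \eqref{E:pi}, $T$ is a quotient of a direct sum of modules $O_l$, so it inherits the factorization. Uniqueness and the twisting condition give $E^\pm(\mu\alpha,t)=E^\pm(\alpha,\zeta t)$, $\nu_{\mu\alpha}=\nu_\alpha$, and $c_\alpha e_{\mu\alpha}=e_\alpha\zeta^{\nu_\alpha}$, where $ge^\alpha=c_\alpha e^{\mu\alpha}$.

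(2) Let $H_\mu$ be the quotient of the Hopf algebra $H$ by the relations $E^-(\mu\alpha,t)=E^-(\alpha,\zeta t)$. Formula \eqref{E:Heis} defines a Hopf pairing between $H_\mu$ and its analogue for $E^+$. For $n=1$, choose dual bases of $K\otimes\Z_{(p)}$. The pairing is then, up to the antipode, a tensor power of the Hall pairing on symmetric functions, and it is perfect. In general, $n$ is invertible on the group scheme $\operatorname{Spec}H$. Averaging over $\Z/n$ exhibits $H_\mu$ as an orthogonal tensor factor of $H$, compatibly with base change. On this factor, \eqref{E:Heis} is the untwisted pairing composed with multiplication by $n$, so it is perfect. Annihilation operators of large degree kill any given vector. Thus $T$ is a Hopf module over $H_\mu$, and the fundamental theorem of Hopf modules gives (2).

(3) For $\alpha\in K^\mu$, the relations prescribe $\nu_\alpha$ modulo $n$. So the weights of $\Omega$ lie in one coset of $(K^\mu)^*$. This lattice is the projection of $K$, and the $e_\beta$ permute the weight spaces transitively. On each of them the $e_\beta$, $\beta\in(1-\mu)K$, act by prescribed scalars. A weight space is therefore a module over a prescribed twisted group algebra of $K_\mu/(1-\mu)K$. This group has exponent dividing $n$, and the commutator is non-degenerate (\cite[Section 6]{Le}, \cite[Section 4]{BK}). As $p\nmid n$, the algebra is a full matrix algebra, of the same size over each $S$. Both assertions follow.
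\end{proof}

In particular, if $p\nmid\det K$, then each $H^\alpha$ is generated over $H$ by $e^\alpha$, and is irreducible when $S$ is a field. To see this, replace $K$ by a multiple $lK$ with $p\nmid l$ and $\alpha\in(lK)^*$, and apply the lemma to $V_{lK+\alpha}$.

\subsection{Vertex algebras containing a lattice vertex algebra}

\begin{lemma}\label{L:fact}
Let $V_K\to M$ be a homomorphism of vertex algebras, with $p\nmid\det K$. Then $M=\bigoplus_{\alpha\in K^*}H^\alpha\otimes\Omega_\alpha$, and
$$Y(a\otimes u,z)=\cY(a,z)\otimes Z(u,z)\qquad(a\in H^\alpha,\ u\in\Omega_\alpha)$$
for operators $Z(u,z):\Omega_{\alpha'}\to z^{-(\alpha|\alpha')}\Omega_{\alpha+\alpha'}((z))$. For $0\ne u\in\Omega_\alpha$ and $\beta\in K$, the series $Y(e^\beta,z)u$ has order exactly $(\alpha|\beta)$.
\end{lemma}
\begin{proof}
The first and last assertions follow from Lemma \ref{L:mod}. For $u\in\Omega_\alpha$ we get
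$$(z-w)^{-(\alpha|\beta)}Y(e^\beta,z)Y(u,w)=(-w+z)^{-(\alpha|\beta)}Y(u,w)Y(e^\beta,z).$$
Apply this to $v\in\Omega_{\alpha'}$, and let $y_\lambda$ be the component of charge $\lambda$ of $Y(u,w)v$. By \eqref{E:std},
$$z^{(\beta|\lambda-\alpha-\alpha')}(1-w/z)^{-(\alpha|\beta)}E^+(\beta,z)y_\lambda$$
has no negative powers of $z$, for all $\beta\in K$. Hence only $\lambda=\alpha+\alpha'$ occurs, and $E^+(\beta,z)y_\lambda=(1-w/z)^{(\alpha|\beta)}y_\lambda$. This says that $Y(u,w)v=\cY(e^\alpha,w)e^{\alpha'}\otimes Z(u,w)v$ for some $Z(u,w)v$. Both sides of the asserted formula are intertwining operators of $H$-modules. They agree on generators, so they are equal.
\end{proof}

\begin{lemma}\label{L:VL}
Let $K$ be non-degenerate, and let $M$ be self-dual with degrees in $K^*$. Assume that the rank of $M^\alpha_m$ depends only on $\alpha+K$ and $m-\alpha^2/2$. Then there is a graded homomorphism $V_K\to M$, and $\nu_\beta=(\beta|\alpha)$ on $M^\alpha$. Moreover, $p\nmid\det L$ in Definition \ref{D:main}.
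\end{lemma}
\begin{proof}
For $\alpha\in K$, the lowest weight space of $M^\alpha$ has rank one and weight $\alpha^2/2$. By self-duality, generators of these spaces satisfy the hypotheses of Lemma \ref{L:pres}. Let $0\neq v\in M^\alpha_m$ have $\nu$-weight $\nu\in K^*$. Then $e_\beta v\ne0$ has degree $\alpha+\beta$ and weight $m+(\beta|\nu)+\beta^2/2$. This weight is at least $(\alpha+\beta)^2/2$ minus a constant, for all $\beta\in K$. Hence $\nu=\alpha$.

The elliptic transformation law shows that this applies to $V$ and $L$. By \eqref{E:std}, the zero mode of $\beta(-1)\1$ acts on $V^\alpha$ as $(\beta|\alpha)$. By (a), the map $\F\otimes L\to V^0_1$ is therefore injective, and hence bijective. The form on $V^0_1$ is non-degenerate, so $p\nmid\det L$.
\end{proof}

\section{Orbifold construction and the Leech lattice vertex algebra}

We return to the notation of Section 3 and assume that $p\nmid n$. A \emph{$\Gamma$-algebra} is a self-dual $\Gamma^*$-graded vertex algebra over $S$ with the same graded ranks as $M_\C$. Lemmas \ref{L:fact} and \ref{L:VL} apply to it with $K=\Gamma$.

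\subsection{The orbifold and its reverse}
Let $M$ be a $\Gamma$-algebra, and let $\delta,\kappa$ be as in Lemma \ref{L:delta}. Write $\alpha\in\Gamma^*$ as
$$\alpha=\alpha'+\bar\alpha,\qquad\alpha'=(i/n)\kappa+s\delta,\quad\bar\alpha\in\Q\otimes\Lambda^\mu .$$
We call $i=(\alpha|n\delta)\in\Z$ the \emph{height}, and let $M[i]$ be the part of $M$ of height $i$. The degrees of height $0$ form $\Z\delta\oplus(\Lambda^\mu)^*$.

Splitting off the Fock modules of the plane spanned by $\delta$ and $\kappa$, we get $M^\alpha=H^{\alpha'}\otimes\bar M^\alpha$ and $Y=\cY\otimes\bar Y$. We give $\bar M^\alpha$ the weight of $M$ minus $\alpha'^2/2$. In height $i$, the matrix coefficient of $\cY(e^{j\delta},z_1)\cY(e^{j'\delta},z_2)$ between top vectors is $z_1^{ij/n}z_2^{ij'/n}$, since $\delta$ is isotropic. That of the iterate is $(z_2+z_0)^{ij/n}z_2^{ij'/n}$. Taking these coefficients in the Jacobi identity shows that $\bar M[0]$ is a vertex algebra and that $\bar M[i]$ is a $g^i$-twisted module. Here $g$ acts on $\bar M[0]$ by $\zeta^{-(\alpha|\kappa)}$ in degree $\alpha$.

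The vector $e^{n\delta}$ is central in $\bar M[0]$, and its field is the constant invertible operator $e_{n\delta}$. Define
$$X[i]=\bar M[i]/(e_{n\delta}-1)\bar M[i],\qquad X=X[0].$$
Then $X$ is a $(\Lambda^\mu)^*$-graded vertex algebra with an automorphism $g$, and $X[i]$ is a $g^i$-twisted $X$-module. We call $X$ the \emph{orbifold} of $M$. The construction commutes with base change. We record four properties.

(O1) \emph{$X$ is self-dual. Replacing $\kappa$ by $\kappa+x-(x^2/2)\delta$, $x\in\Lambda^\mu$, leaves $X$ unchanged and multiplies $g$ by $\zeta^{-(x|\bar\alpha)}$ in degree $\bar\alpha$.}
Indeed, by \eqref{E:inv} and the uniqueness of \eqref{E:std}, $E^+(\beta,z)$ is adjoint to $E^-(\beta,z^{-1})$. So the form on $M$ is the product of the standard form on the Fock modules and a perfect form on $\bar M$. The commutant of $e^{\pm n\delta}$ in $M$ is stable under $e^{xL_1}$. It equals $H_\delta\otimes\bar M[0]$, where $H_\delta$ is generated by the coefficients of $E^-(\delta,z)$. Its quotient by the radical of the form is $\bar M[0]$. This description proves both statements.

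(O2) \emph{$X$, $g$ and $X[1]$ determine $M[0]$ and its module $M[1]$.}
The weights of $M$ are integers, so
\begin{equation}\label{E:rec}
M[0]=\bigoplus_{j\in\Z}H^{j\delta}\otimes X_{(j)},\qquad
M[1]=\bigoplus_{s\in\Q}H^{\kappa/n+s\delta}\otimes X[1]_{\Z-s/n},
\end{equation}
where $X_{(j)}$ is the $\zeta^{-j}$-eigenspace of $g$. The vertex operators are $\cY\otimes Y$.

(O3) \emph{Over a field, if $X\cong V_\Lambda$ and $g$ is a lift of an isometry, then each $X[i]$ is irreducible.}
By Lemma \ref{L:mod}, $X[i]=T\otimes E$ with $T$ irreducible and isomorphic to its $g$-conjugate. The weight and the grading by $s$ modulo $n$ induce a grading of $E$ and a commuting operator on $E$. A homogeneous eigenline gives a graded $M[0]$-submodule of $M[i]$. By Lemma \ref{L:simple} (1) this is all of $M[i]$, so $\dim E=1$.

(O4) \emph{The orbifold of $M_\C$ is $V_\Lambda$, graded by the projection to $(\Lambda^\mu)^*$, and $g$ is a lift of $\mu$.}
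By Lemma \ref{L:delta}, it is the simple current extension of $V_{\Lambda^\mu}\otimes V_{\Lambda_\mu}$ given by the glue of $\Lambda$.

\begin{proposition}\label{P:rev}
Let $M,M'$ be $\Gamma$-algebras over a field, with orbifolds $(X,g)$ and $(X',g')$ formed with $\kappa$ and $\kappa'$. Assume that $X\cong V_\Lambda$ and that $g$ is a lift of an isometry. Let $\varphi:(X,g)\to(X',g')$ be an isomorphism which preserves weights and acts on degrees by $\psi\in O(\Lambda^\mu)$. Then there is an isomorphism $M\to M'$ which preserves weights and acts on degrees by an isometry of $\Gamma$. This isometry is the identity if $\kappa=\kappa'$ and $\psi=1$.
\end{proposition}
\begin{proof}
By (O3) and Lemma \ref{L:mod}, there is an isomorphism $X[1]\to X'[1]$ compatible with $\varphi$. It acts on the degrees $\bar\alpha$ by $\psi$, because they are given by the gradings $\nu_x$, $x\in\Lambda^\mu$. It shifts weights by a constant. On both sides, the minimum of $\wt-\bar\alpha^2/2$ equals the minimum of $\wt-\alpha^2/2$ on $M_\C[1]$. So the constant is zero.

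By \eqref{E:rec} we obtain an isomorphism $\varphi_0:M[0]\to M'[0]$ and a compatible isomorphism $\varphi_1:M[1]\to M'[1]$. They act on degrees by the isometry given by $\psi$, $\delta\mapsto\delta$ and $\kappa\mapsto\kappa'$. This isometry preserves $\Gamma^*$, which is generated by its vectors of height $0$ and $1$. By Lemma \ref{L:simple} (2), $\varphi_0$ preserves the forms.

Choose $\alpha$ of height $1$ and lowest weight vectors $u\in M^\alpha$, $v\in M^{-\alpha}$ with $\langle u,v\rangle=1$. Put $u'=\varphi_1u$, and define $v'\in M'[-1]$ by $\langle v',\varphi_1(\cdot)\rangle=\langle v,\cdot\rangle$. Then \eqref{E:uv} gives $Y(u',z)v'=\varphi_0Y(u,z)v$. Let $G\subset M\oplus M'$ be the subalgebra generated by the graph of $\varphi_0$, $(u,u')$ and $(v,v')$. By Lemma \ref{L:gen}, $G[0]$ is the graph of $\varphi_0$.

By Lemma \ref{L:simple} (1), $u$ and $v$ have non-zero products in every height, and a non-zero homogeneous vector generates $M[i]$ over $M[0]$. Hence $G$ projects onto $M$, and likewise onto $M'$. The kernel of either projection is a graded ideal of the other algebra which does not contain $\1$, so it is zero. Thus $G$ is the graph of an isomorphism.
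\end{proof}

\subsection{Construction of lattice vertex operators}
Let $M$ be a $\Gamma$-algebra over the field $S=\Bbbk$ or $\F$. Put $\hX=X\otimes V_U$. It is graded by $\Sigma^*$, and it contains $V_\Sigma$ by Lemma \ref{L:VL}. By (O4), its subspaces of given degree, weight and $g$-eigenvalue have the same dimensions as in $V_{\II}$. In particular, the fixed space of $g$ on $\hX^0_1$ is $S\otimes\Sigma$, and
\begin{equation}\label{E:bound}
\hX^\alpha_m=0\quad\text{for }m<\alpha^2/2 .
\end{equation}

Let $l=2$ if $p\ne2$, and $l=3$ if $p=2$. Let $\Phi\subset\Sigma^*$ be a root system of type $A_{l-1}$ with roots of norm $2/d$, where $1<d\mid n$ and $d\Phi\subset\Sigma$. We call $\Phi$ \emph{admissible} if
\begin{itemize}
\item for $\alpha\in\Phi$, the eigenvalues of $g$ on $\hX^\alpha_1$ are simple and form a coset of the group of $d$-th roots of unity;
\item all weights in the other non-zero degrees of $\Z\Phi$ are at least $2$.
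\end{itemize}

\begin{lemma}\label{L:lines}
Let $\Phi$ be admissible. There is a homomorphism $V_{A_{l-1}^d}\to\hX$ under which the root vectors give bases $e_{\alpha,1},\dots,e_{\alpha,d}$ of the spaces $\hX^\alpha_1$, $\alpha\in\Phi$. The second index refers to the component of $A_{l-1}^d$. Every graded automorphism of $\hX$ permutes the $d$ lines $Se_{\alpha,i}$, and $g$ does so transitively.
\end{lemma}
\begin{proof}
The degrees in $\Z\Phi$ form a subalgebra of CFT type. Let $\g$ be the Lie algebra generated by the $\hX^\alpha_1$, $\alpha\in\Phi$, and consider the loop algebra $\mathcal L=\bigoplus_{j\in\Z}\g_{(j)}t^j$. (We use only the antisymmetry of the bracket and the Jacobi identity.) The degrees $(\alpha,j)$ of $\mathcal L$ with $\alpha\neq0$ have multiplicity one. They are the real roots of a system of type $A_{l-1}^{(1)}$; for $l=3$, note that $n$ is prime and $d=n$.

Take vectors $E_i,F_i$ for its simple roots $(\alpha_i,j_i)$ and their negatives. By self-duality we may assume that $[E_i,F_i]=d\alpha_i\in S\otimes\Sigma$. We have $[E_i,F_k]=0$ for $i\ne k$. Let $\mathcal L'$ be the subalgebra they generate. Its quotient by the largest graded ideal with no part of degree zero depends only on these relations (\cite[Chapter 1]{Kac}). The Chevalley generators of the graded simple algebra $\mathfrak{sl}_l[s^{\pm1}]$ satisfy the same relations. So there is a surjection $\mathcal L'\to\mathfrak{sl}_l[s^{\pm1}]$.

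By multiplicity one, $\mathcal L'$ contains all real root spaces of $\mathcal L$, and the surjection is injective on them. Hence $\mathcal L'=\mathcal L$, and the kernel is the centre. Multiplication by $t^n$ induces a homogeneous element $cs^d\ne0$ of the centroid of $\mathfrak{sl}_l[s^{\pm1}]$. Since $p\nmid d$, the quotient of $\g$ by its centre is
$$\mathfrak{sl}_l\otimes S[s]/(cs^d-1)\cong\mathfrak{sl}_l^{\oplus d},$$
and $g$ permutes the summands cyclically. Let $e_{\alpha,i}\in\hX^\alpha_1$ be the Chevalley root vectors of the $i$-th summand. Graded automorphisms permute the summands, and hence these lines.

For $i\ne k$ we have $[e_{\alpha,i},e_{\beta,k}]=0$, because this central element has a non-zero eigenvalue for a Cartan element of the $i$-th summand. As $\g$ is perfect, the invariant form $a_{(1)}b$ descends to $\mathfrak{sl}_l^{\oplus d}$. It is $c'$ times the trace form on each summand. The element $\sum_i[e_{\alpha,i},e_{-\alpha,i}]$ is fixed by $g$, so it equals $c'd\alpha$. It acts on $\hX^\beta_1$ by the Cartan integer $d(\alpha|\beta)$, which is non-zero in $S$ for some $\beta\in\Phi$. Thus $c'=1$, and we have $d$ commuting affine algebras of level one.

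To apply Lemma \ref{L:pres}, it remains to show that $v=(e_{\alpha,i})_{(-m)}e_{\beta,i}$ vanishes for $1\le m\le d(\alpha|\beta)$. The vector $\prod_{k\ne i}(e_{\alpha,k})_{(-1)}v$ has degree $d\alpha+\beta$ and weight
$$d+m<d+d(\alpha|\beta)+1/d=(d\alpha+\beta)^2/2 .$$
It is zero by \eqref{E:bound}. Applying $\prod_{k\neq i}(e_{-\alpha,k})_{(1)}$ gives $v=0$.
\end{proof}

Let $e=e_{\alpha,i}$ and $e'=e_{\beta,k}$ come from admissible systems $\Phi$ and $\Phi'$. Since $p\nmid l$, Lemma \ref{L:fact} grades $\hX$ by $(A_{l-1}^d)^*$. This defines a torus of graded automorphisms. A torus has no non-trivial finite quotient, so it fixes the line $Se'$. Also, $e'$ has lowest weight in its degree and is therefore fixed by $E^+$. Thus $e'$ lies in a single space $\Omega_\lambda$. Consequently the order $b(e,e')$ of $Y(e,z)e'$ changes sign when $e$ is replaced by $e_{-\alpha,i}$. It is symmetric in $e$ and $e'$ by skew-symmetry.

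Let $w(\gamma)$ be the lowest weight in degree $\gamma$. Considering leading coefficients, we get
\begin{equation}\label{E:b1}
w(\alpha+\beta)-2\le b(e,e')\le2-w(\alpha-\beta).
\end{equation}
The product of $e_{\alpha,1},\dots,e_{\alpha,d}$ has degree $d\alpha\in\Sigma$ and weight $d=(d\alpha)^2/2$. It is thus a non-zero multiple of $e^{d\alpha}$, and
\begin{equation}\label{E:b2}
\sum_{i=1}^db(e_{\alpha,i},e')=d(\alpha|\beta).
\end{equation}

Let $\Delta$ be a finite set of roots of admissible systems, no two of them opposite, with one system chosen for each. Give $\Sigma\oplus\bigoplus_{\alpha\in\Delta,\,i}\Z e_{\alpha,i}$ the even form which extends that of $\Sigma$ by $b$ and by $b(x,e_{\alpha,i})=(x|\alpha)$. Let $\Pi$ be its quotient by the radical, and apply Lemma \ref{L:pres}. For $\lambda$ in the radical, the image of $e^\lambda$ has degree and weight zero, so it is a scalar. We obtain a homomorphism $V_\Pi\to\hX$. By \eqref{E:bound}, the orthogonal complement of $\Sigma$ in $\Pi$ is positive-definite.

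\begin{lemma}\label{L:Pi}
One can choose $\Delta$ so that $\Pi$ has rank $26$ and $p\nmid\det\Pi$.
\end{lemma}
\begin{proof}
Suppose first that $(p,n)\neq(2,7)$, and take $N$ from Lemma \ref{L:Niem}. Let $\Delta$ be the set of projections to $\Sigma^*$ of the simple roots not fixed by $\mu$. An orbit of length $d$ projects to a vector $\alpha$ of norm $2/d$, and no other root of $N$ projects to $\alpha$. The projected roots form a union of root systems of type $A$. It follows that each $\alpha\in\Delta$ lies in an admissible system, and that $w(\alpha-\beta)\ge2$ for distinct $\alpha,\beta\in\Delta$.

By \eqref{E:b1}, $b(e_{\alpha,i},e_{\beta,k})\le0$. By \eqref{E:b2}, the matrix of these numbers is zero if $(\alpha|\beta)=0$, and is minus a permutation matrix otherwise. Dynkin diagrams are forests, so after renumbering, $b$ is the Gram matrix of the corresponding simple roots of $N$. Hence $\Pi$ is isometric to the sum of $\Sigma$ and the root lattice of $N$ in $\II$. This sum has finite index prime to $p$.

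Now let $(p,n)=(2,7)$, and take $\Delta=\{\alpha_1,\alpha_2,\alpha_3\}$ from Lemma \ref{L:seven}. Part (1) of that lemma gives $w(\gamma)\ge\gamma^2/2+6/7$ for $\gamma\in\Sigma^*\setminus\Sigma$. It also shows that the pairs $\alpha_1,\alpha_2$ and $\alpha_1,\alpha_3$ generate admissible systems. Put $e_s=e_{\alpha_s,1}$ and
$$h_{st}=\sum_{k\bmod7}b(e_s,g^ke_t)\zeta^k\in\Z[\zeta].$$
The complement of $\Sigma$ in $\Pi\otimes\Z_{(2)}$ is $\Z_{(2)}[\zeta]^3$ with the form $\frac17\operatorname{Tr}h$, modulo its radical. So $h$ is totally positive semi-definite, and it suffices to show that $\det h$ is prime to $2$.

We have $h_{ss}=2$. As above, $-h_{12}$ and $-h_{13}$ are powers of $\zeta$. The vectors $\alpha_2+\epsilon\alpha_3$ and $\alpha_2-\epsilon\alpha_3$ have norms $10/7$ and $-2/7$, so their lowest weights are at least $2$ and $1$. By \eqref{E:b1} and \eqref{E:b2}, $\epsilon h_{23}=\sum_{k\in J}\zeta^k$ for a subset $J\subset\Z/7$ with three elements. If $J$ were an arithmetic progression, a conjugate of $h_{23}$ would have absolute value $1+2\cos(2\pi/7)>2$, contrary to positivity. Hence $J$ is a translate of $\pm\{1,2,4\}$. Put $\theta=\zeta+\zeta^2+\zeta^4$. Then for some $k$,
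$$\det h\equiv h_{12}h_{23}h_{31}+\overline{h_{12}h_{23}h_{31}}\equiv\zeta^k\theta+\zeta^{-k}\bar\theta\pmod2 .$$
Since $\theta\bar\theta=2$ and $\theta+\bar\theta=-1$, each prime above $2$ divides exactly one of $\theta$ and $\bar\theta$. So $\det h$ is prime to $2$.
\end{proof}

\subsection{Identification of the orbifold}

\begin{proposition}\label{P:Leech}
There is an isomorphism $X\cong V_\Lambda$ under which $g$ is a lift of $\mu$. Up to an isometry of $\Lambda^\mu$, the degree is given by the projection $\Lambda\to(\Lambda^\mu)^*$.
\end{proposition}
\begin{proof}
Write $\Pi=K\oplus U$. Then $K$ is positive-definite of rank $24$, $p\nmid\det K$, and $V_K$ maps to $X$. By Lemma \ref{L:fact}, $X=\bigoplus_{\lambda\in K^*}H^\lambda\otimes\Omega_\lambda$. The character of $X$ is that of $V_\Lambda$. As $q\to1$, the ratio of the character of $V_{K+\lambda}$ to it tends to $(\det K)^{-1/2}$. Hence $X$ is a finite sum of irreducible $V_K$-modules. In particular, $|u|=\wt u-\lambda^2/2$ takes finitely many values on homogeneous vectors $u\in\Omega_\lambda$.

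Define $D_\Omega^{(m)}$ by $Z(u,x)\1=\sum x^mD_\Omega^{(m)}u$. It raises $|u|$ by $m$, and translation covariance gives
\begin{equation}\label{E:tr}
\sum_m x^mZ(D_\Omega^{(m)}u,z)u'=Z(u,z+x)u'.
\end{equation}
The left side is a polynomial in $x$. For $s\in\Z_{(p)}$, the series $(z+x)^s$ is a polynomial in $x$ over $S$ only if $s\in\Z_{\ge0}$; for $p>0$ this is Lucas' theorem. Thus $Z(u,z)u'$ is a polynomial in $z$. A non-zero coefficient $y$ of $z^k$ has $|y|=|u|+|u'|+k$.

By Lemma \ref{L:simple} (1), $Z(u,z)u'\ne0$ for non-zero $u,u'$. Taking $u=u'$ with $|u|$ maximal, we find that $|u|\le0$ for all $u$. In particular $\Omega_0=S\1$. Given $0\ne u\in\Omega_\lambda$, Lemma \ref{L:simple} (1) shows that there is a homogeneous $0\neq u'\in\Omega_{-\lambda}$. Then $Z(u',z)u$ is a non-zero multiple of $z^k\1$, where $k=-|u|-|u'|$. By \eqref{E:tr}, $D_\Omega^{(k)}u'\ne0$, and $|D_\Omega^{(k)}u'|=-|u|$. Hence $|u|=0$ for all $u$.

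It follows that $Z(u',z)$ does not depend on $z$ and embeds $\Omega_\lambda$ in $\Omega_0$. The $\lambda$ with $\Omega_\lambda\ne0$ form an even lattice $K'$. Lemma \ref{L:pres} gives a surjection $V_{K'}\to X$, which is bijective by comparison of dimensions. So $K'$ has the theta series of $\Lambda$. It is therefore unimodular without roots, and $K'\cong\Lambda$.

The automorphism $g$ permutes the lines used to define $\Pi$, and hence the $\Omega_\lambda$. So it is a lift of an isometry $\mu'$ with $\mu'^n=1$. Its eigenvalues on $X_1=S\otimes\Lambda$ are those of $\mu$. As $p\nmid n$, the Frame shapes agree, and we may assume that $\mu'=\mu$. Finally, the copy of $\Lambda^\mu$ in $K$ coming from $\Sigma$ is fixed by $\mu'$, and the degree is the projection to its dual. All degrees occur, so this copy is primitive. It is thus the whole fixed lattice.
\end{proof}

\begin{corollary}\label{C:Gamma}
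Any two $\Gamma$-algebras over $\F$ are isomorphic, by a map which preserves weights and acts on degrees by an isometry of $\Gamma$.
\end{corollary}
\begin{proof}
By Proposition \ref{P:Leech}, the orbifolds are $(V_\Lambda,g)$ and $(V_\Lambda,gt)$ with $t\in\Lambda\otimes\F^\times$. This torus is generated by $\Lambda^\mu\otimes\F^\times$ and the image of $1-\mu$. As in \cite[Section 4.2]{LS}, we may therefore conjugate $gt$ so that $t\in\Lambda^\mu\otimes\F^\times$. Then $t$ commutes with $g$, and $t^n=1$. So $t=x\otimes\zeta$ for some $x\in\Lambda^\mu$. By (O1), a change of $\kappa$ removes $t$. Now apply Proposition \ref{P:rev}.
\end{proof}

\section{Uniqueness in arbitrary characteristic}

A \emph{model} of $M_\C$ or $V_\C$ is a graded $R$-form which is self-dual with respect to the given $L_1^{(m)}$ and bilinear form.

\begin{proposition}\label{P:model}
If $p\nmid n$, then $M_\C$ has a model.
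\end{proposition}
\begin{proof}
Choose the basis $e^\lambda$ of the orbifold $V_\Lambda$ so that $g$ permutes it up to roots of unity. This is possible by the conjugation used in Corollary \ref{C:Gamma}. By \eqref{E:rec}, the standard $R$-form of $V_\Lambda$ gives a self-dual $R$-form $\cB$ of $M_\C[0]$.

By (O3) and Lemma \ref{L:mod} (3), $X[i]$ has an $R$-form with irreducible reduction. By Nakayama's lemma, each non-zero homogeneous vector generates a scalar multiple of it, so it respects all gradings. The Fock modules also have irreducible reductions. We thus obtain a $\cB$-stable graded $R$-form $\cN[i]$ of $M_\C[i]$ whose reduction has no proper non-zero graded submodule. The dual form $\cN[i]^*\subset M_\C[-i]$ has the same property.

Take lowest weight vectors $u\in\cN[1]$ and $v\in\cN[1]^*$ of opposite degrees with $\langle u,v\rangle=1$. By \eqref{E:uv} and the self-duality of $\cB$, we have $Y(u,z)v\in\cB((z))$. Let $\cM$ be the $R$-subalgebra generated by $\cB,u,v$. It is stable under $e^{xL_1}$, and $\cM[0]=\cB$ by Lemma \ref{L:gen}. So the form is $R$-valued on $\cM$.

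The quotient of $\cM$ by $\{x\mid\langle x,\cM\rangle\subset\m\}$ is self-dual over $\Bbbk$, and $u,v$ are non-zero in it. By Lemma \ref{L:simple} (1), it is non-zero in every height. Hence there are homogeneous $x\in\cM[i]$ and $y\in\cM[-i]$ with $\langle x,y\rangle=1$. Rescale $\cN[i]$ so that $x\in\cN[i]\setminus\m\cN[i]$. Then $x$ generates $\cN[i]$, so $\cN[i]\subset\cM[i]$ and $y\in\cN[i]^*\setminus\m\cN[i]^*$. In the same way $\cN[i]^*\subset\cM[-i]$. Since the form is $R$-valued, both inclusions are equalities.
\end{proof}

\begin{proposition}\label{P:indep}
Let $p\nmid n$, and let $\cM,\cM'$ be models of $M_\C$. Then there is an isomorphism $\cM\otimes\F\cong\cM'\otimes\F$ which preserves weights and degrees.
\end{proposition}
\begin{proof}
After applying an element of $\Hom(\Gamma^*,\C^\times)$, we may assume that $\cM\cap\C e^{n\delta}=Re^{n\delta}$. The orbifold $\cX$ of $\cM$ is then a self-dual $g$-stable $R$-form of $V_\Lambda$. By Proposition \ref{P:rev}, it suffices to show that $(\cX,g)$ is isomorphic, preserving degrees, to the standard form used in Proposition \ref{P:model}. Put $\widehat\cX=\cX\otimes V_U\subset V_{\II}$.

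Apply Lemmas \ref{L:lines} and \ref{L:Pi} to $\cM\otimes\Bbbk$, and let $\alpha\in\Delta$. A general Cartan element of $\mathfrak{sl}_l^{\oplus d}$ has distinct eigenvalues on $\widehat\cX^\alpha_1\otimes\Bbbk$. Lift it to $\widehat\cX^0_1\subset\C\otimes\II$. The eigenvalues of the lift are distinct modulo $\m$. So $\widehat\cX^\alpha_1$ is the direct sum of its intersections with lines $\C e^\lambda$, and these reduce to the lines $\Bbbk e_{\alpha,i}$. By self-duality, opposite summands are perfectly paired.

The inner products of these $\lambda$ are the numbers $b(e,e')$. Indeed, orders cannot decrease under reduction, and both quantities change sign with $\lambda$. Hence the $\lambda$ and $\Sigma$ span a copy of $\Pi$ in $\II$, and Lemma \ref{L:pres} gives $V_\Pi\to\widehat\cX$ over $R$. Since $p\nmid\det\Pi$, Lemma \ref{L:fact} shows that
$$\cX=\bigoplus_{\lambda\in\Lambda}c_\lambda H^\lambda\qquad(c_\lambda\in\C^\times),$$
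where the $H^\lambda$ are the standard Fock modules over $R$.

The valuation of $c_\lambda$ is subadditive in $\lambda$, because $\cX$ is a subalgebra. It is odd by self-duality, and so it is additive. It is $\mu$-invariant, because $\cX$ is $g$-stable. As $R^\times$ is divisible, $\C^\times\to\C^\times/R^\times$ has a homomorphic section. We may thus take $\lambda\mapsto c_\lambda$ to be a $\mu$-invariant character. This character defines a graded automorphism which commutes with $g$ and carries the standard form to $\cX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $V$ be as in the theorem. By Theorem \ref{T:char} and Nikulin's theorem, $V\otimes V_U$ has the graded dimensions of $M_\C$ for some $V_\C$ in Theorem \ref{T:C}. By Lemma \ref{L:VL}, $p\nmid\det L$, and so $p\nmid n$. Let $\cM$ be a model of $M_\C$. By Corollary \ref{C:Gamma}, $V\otimes V_U\cong\cM\otimes\F$.

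This isomorphism carries $V_U$ to $V_{U_1}$ for a hyperbolic plane $U_1\subset\Gamma$. By Lemma \ref{L:fact}, $\cM=\cV\otimes V_{U_1}$, where $\cV$ is the commutant of $V_{U_1}$. Hence $V\cong\cV\otimes\F$. By the last part of Theorem \ref{T:C}, $\cV\otimes\C$ is one of the $70$ complex VOAs. Thus $V$ is the reduction of a model of a complex VOA with the same character. In particular, its type is in Schellekens' list.

Let $V'$ have the same type as $V$, and write $V'\cong\cV'\otimes\F$ in the same way. By Theorem \ref{T:C}, $\cV\otimes\C\cong\cV'\otimes\C$. Cartan subalgebras are conjugate under inner automorphisms, so we may regard $\cV$ and $\cV'$ as models of the same graded VOA. By Proposition \ref{P:indep}, there is a graded isomorphism $V\otimes V_U\cong V'\otimes V_U$. It preserves $V_U$, which is generated by the lowest weight vectors with degrees in $U$. Taking commutants gives $V\cong V'$.

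Conversely, let $V_\C$ be one of the $70$, with $p\nmid n$. The commutant of $V_U$ in a model of $M_\C$ is a model of $V_\C$, and its reduction satisfies Definition \ref{D:main}. The counts follow from the table in Section 2.
\end{proof}

\begin{remark}\label{R:Frob}
For $p>0$, the condition on the character cannot be replaced by the usual conditions on modules and on the conformal vector. Let $E$ be the space $V_{E_8}$ over $\F$, with vertex operators $Y(a,z^p)$ and with all weights multiplied by $p$. Since $(z+w)^p=z^p+w^p$, this is a self-dual vertex algebra. We have $D^{(1)}=0$ on $E$, so the fields of any $E$-module are series in $z^p$, and $E$-modules are the same as $V_{E_8}$-modules.

Let $N$ be a Niemeier lattice. By Lemma \ref{L:mod}, every module over $V_N$ or $V_N\otimes E$ is a direct sum of copies of the algebra. The two algebras have the same weight one Lie algebra and the same conformal vector, of central charge $24$. Their graded dimensions are different.
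\end{remark}

\begin{remark}
The orbifold construction needs an isotropic vector outside $U$, and hence $L\ne0$. Our method does not decide whether, in positive characteristic, a self-dual vertex algebra with graded dimension $j-744$ is the reduction of the moonshine module.
\end{remark}

\end{document}
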